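\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,typearea,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\GS}{\mathrm{GS}}
\newcommand{\Ce}{\mathrm{Ce}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Fal}{\mathrm{Fal}}
\newcommand{\NT}{\mathrm{NT}}
\newcommand{\BB}[1]{\langle #1\rangle_{\mathrm{BB}}}
\newcommand{\ol}{\overline}
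\newcommand{\ext}{\textstyle\bigwedge\nolimits}

\begin{document}

\title[Heights of Ceresa and Gross--Schoen cycles: a short proof]{A short proof of the height inequality for Ceresa and Gross--Schoen cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao and Zhang proved that, for $g\ge 3$, the Beilinson--Bloch heights of Ceresa and Gross--Schoen cycles dominate the Faltings height on a Zariski open dense subset of the moduli space of curves of genus $g$. We give a short proof. In place of the mixed Ax--Schanuel theorem we use the identity theorem for holomorphic functions, one element of the Torelli group and one explicit trivector. In place of the volume identity we use a count of jets at one point.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A divisor class of degree zero on a curve over a number field is a point of a projective variety, and this is the source of the Northcott property of its N\'eron--Tate height. For homologically trivial cycles of higher codimension there is in general no such variety, and even the sign of the Beilinson--Bloch height is conjectural. Gao and Zhang \cite{GZ24} nevertheless obtained a lower bound, and with it a Northcott property, for two families of $1$-cycles over the moduli space of curves.

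The purpose of this paper is to prove their inequality without mixed Hodge theory, functional transcendence or degenerations of curves.

\subsection{The cycles and their heights}\label{SubCycles}
Throughout, $g\ge3$, Chow groups have rational coefficients, and heights are normalized to be invariant under extension of the number field. Let $C$ be a smooth projective curve of genus $g$ over $\Qbar$ with Jacobian $J$. Let $e\in\Pic^1(C)$, and let $i_e\colon C\to J$ be the map $x\mapsto x-e$. The cycles of Ceresa \cite{Ce83} and of Gross and Schoen \cite{GS95} are
\begin{align*}
\Ce(C,e)&=i_e(C)-[-1]_*i_e(C)\in\Ch^{g-1}(J),\\
\GS(C,e)&=\Delta_{123}-\Delta_{12}e_3-\Delta_{23}e_1-\Delta_{13}e_2+e_1e_2+e_2e_3+e_1e_3\in\Ch^2(C^3),
\end{align*}
where $\Delta_I\subset C^3$ is the locus on which the coordinates in $I$ agree and $e_k=p_k^*e$. Both are homologically trivial, and the relevant height pairings are defined unconditionally \cite{GS95,Ku01}.

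On $J$ a $1$-cycle pairs with a cycle of codimension $2$, so the height of $\Ce$ requires a convention. As in \cite[\S1.5]{Zh10} we use the Fourier transform. Let $\theta$ be the symmetric theta class and $m$ the addition map, and put
\[
P=p_1^*\theta+p_2^*\theta-m^*\theta,\qquad \CF(Z)=\tfrac16\,p_{2*}(p_1^*Z\cdot P^3),\qquad \BB{\Ce,\Ce}:=\BB{\Ce,\CF(\Ce)}.
\]
This height is proportional to that of $\GS$ for every $e$, as is required in \cite{GZ24}; see Lemma~\ref{LemCeresa}.

\subsection{Main result}
Let $\sM_g$ be the moduli space over $\BQ$ of pairs $(C,\xi)$, with $C$ of genus $g$ and $\xi\in\Pic^1(C)$ satisfying $(2g-2)\xi=\omega_C$. Write $h_\Fal$ for the stable Faltings height and $h_\NT$ for the N\'eron--Tate height.

\begin{thm}[{Gao--Zhang \cite[Thm.~1.1]{GZ24}}]\label{ThmMain}
Let $g\ge3$. There are a Zariski open dense subset $U\subseteq\sM_g$ defined over $\BQ$ and constants $\epsilon,c>0$ such that, for all $(C,\xi)\in U(\Qbar)$ and all $e\in\Pic^1(C)(\Qbar)$,
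\begin{align*}
\BB{\GS(C,e),\GS(C,e)}&\ge\epsilon\bigl(h_\Fal(C)+h_\NT(e-\xi)\bigr)-c,\\
\BB{\Ce(C,e),\Ce(C,e)}&\ge\epsilon\bigl(h_\Fal(C)+h_\NT(e-\xi)\bigr)-c.
\end{align*}
\end{thm}

\begin{remark}
Gao and Zhang also identify the largest such $U$ as the complement of a Betti stratum. That is a separate theorem, which we do not reprove.
\end{remark}

\subsection{Sketch of proof and earlier work}
We keep the starting point of \cite{GZ24}. By a formula of Zhang \cite{Zh10}, the height of $\GS(C,\xi)$ is given by an adelic line bundle $\ol L$ in the sense of Yuan--Zhang \cite{YZ}; see also \cite[\S3.3]{Yu}. Three things then have to be shown.

\smallskip
\emph{The curvature of $\ol L$ is semi-positive.} In \cite{GZ24} the curvature is identified with the Betti form of the Gross--Schoen normal function, through Hain's theory of biextensions. We expand a fiber integral and find a sum of squares, namely those of the coefficients of a closed $1$-form $\eta$. Up to normalization $\eta$ is the first variation of Harris's harmonic volume \cite{Har83}, and this form and its square were studied by Hain--Reed \cite{HR04}, Kawazumi \cite{Ka06} and de Jong \cite{dJ16}. We use only the definition of $\eta$.

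\smallskip
\emph{Positivity at one point gives a height inequality.} In \cite{GZ24} this comes from a volume identity, proved with Demailly's Morse inequalities and a special approximation of $\ol L$. Dong \cite{Do26}, adapting \cite{BBHJ}, has since proved that the geometric part of $\ol L$ is nef, so that the Hilbert--Samuel formula of \cite{YZ} can be used instead. We need neither nefness nor a formula for the volume. We extend the metric across the boundary as in \cite[\S3.1]{Do26} and, as he does, apply Nadel vanishing. But we apply it only to produce jets at one point, in the standard manner of \cite{De12}. The crude bound so obtained, which could also be deduced from Boucksom's volume formula \cite{Bo02}, is enough.

\smallskip
\emph{The curvature is positive at some point.} This is the core of the theorem, and we know of two earlier proofs. That of \cite{GZ24}, generalized in \cite{GZ26}, uses mixed Ax--Schanuel, o-minimality and a geometric Zilber--Pink theorem. That of Hain \cite{Ha24} is an induction on the genus, which starts from a theorem of Collino and Pirola and uses the asymptotics of variations of mixed Hodge structure. We borrow an idea which Andr\'e, Corvaja and Zannier \cite{ACZ} introduced for sections of abelian schemes: separate the holomorphic and antiholomorphic variables, and let monodromy act on only one of them. The monodromy here is Johnson's homomorphism \cite{Jo80}. The outcome is a condition on the derivative of the period map. In the main application of \cite{ACZ} the analogous condition is verified with Ax--Schanuel. Our main observation is that for $\ext^3H_1$ one explicit trivector verifies it, for all $g\ge3$ at once (Lemma~\ref{LemTrivector}).

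\subsection{Organization of the paper}
The three steps are carried out in \S\ref{SecBundle}, \S\ref{SecCriterion} and \S\ref{SecRank}, and are combined in \S\ref{SecProof}. Apart from classical facts, we quote two constructions from \cite{YZ}, two formulas from \cite{Zh10}, and Nadel's vanishing theorem. Each is stated where it is used.

\section{The adelic line bundle and its curvature}\label{SecBundle}

In this section we define $\ol L$ and write its curvature as a sum of squares. Put $d=2g-2$. Let $S$ be the fine moduli space of curves of genus $g$ with symplectic level $3$ structure. It is smooth, quasi-projective and geometrically connected over $\BQ(e^{2\pi i/3})\subset\BC$. Let $\sC\to S$ be the universal curve and $\sJ\to S$ its Jacobian, and define
\[
j\colon\sC\longrightarrow\sJ,\qquad x\longmapsto (2g-2)x-\omega_{\sC/S}.
\]
Line bundles are written additively and may have rational coefficients.

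\subsection{Construction}
We use two general constructions.
\begin{enumerate}
\item[(A)] \cite[Thms.~6.1.1 and 6.1.3]{YZ} The symmetric rigidified theta class on $\sJ$ extends to an integrable adelic line bundle $\ol\theta$ with $[2]^*\ol\theta=4\ol\theta$. It induces the canonical metrics on each fiber and on $\sJ(\BC)$.
\item[(B)] \cite[Thm.~4.1.3, \S4.2 and \S4.6]{YZ} Let $Y\to S$ be smooth and projective of relative dimension $2$, and let $\ol Q$ be an integrable adelic line bundle on $Y$. The Deligne pairing $\langle\ol Q,\ol Q,\ol Q\rangle$ is an adelic line bundle on $S$, whose height at $s$ is the arithmetic intersection number $(\ol Q|_{Y_s})^3$. If the complex metric of $\ol Q$ is smooth, then so is that of the pairing, and its curvature is $\int_{Y/S}c_1(\ol Q)^3$ (see also \cite{El90}).
\end{enumerate}
Put $\ol P=p_1^*\ol\theta+p_2^*\ol\theta-m^*\ol\theta$ on $\sJ\times_S\sJ$, and
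\[
\ol Q=(j\times j)^*\ol P,\qquad \ol L=d^{-6}\langle\ol Q,\ol Q,\ol Q\rangle .
\]
For a curve $C$ over $\Qbar$ and any $\xi$ with $d\,\xi=\omega_C$, Zhang \cite[Thms.~2.3.5 and 1.3.1]{Zh10} proved
\begin{align}
\BB{\GS(C,\xi),\GS(C,\xi)}&=\bigl((i_\xi\times i_\xi)^*\ol P\bigr)^3,\label{EqZhang1}\\
\BB{\GS(C,e),\GS(C,e)}&=\BB{\GS(C,\xi),\GS(C,\xi)}+6(g-1)h_\NT(e-\xi).\label{EqZhang2}
\end{align}
Here $h_\NT$ is normalized as in \cite{Zh10}; another normalization only changes $\epsilon$. On a fiber we have $j=[d]\circ i_\xi$ and $([d]\times[d])^*\ol P=d^2\ol P$. So (B) and \eqref{EqZhang1} give
\begin{equation}\label{EqHeight}
h_{\ol L}(s)=\BB{\GS(C_s,\xi),\GS(C_s,\xi)}\qquad\text{for all }s\in S(\Qbar).
\end{equation}

\subsection{The curvature}\label{SubCurvature}
We pull everything back to the universal cover $T$ of $S(\BC)$, which is the Teichm\"uller space of a surface $\Sigma$. Let $H=H_1(\Sigma,\BC)$, with its intersection form $\langle\,,\rangle$. For $s\in T$ let $E_s\subset H$ be the annihilator of the holomorphic $1$-forms on $C_s$. This Lagrangian subspace varies holomorphically, and $\sJ_s=H/(E_s+H_\BZ)$. By Riemann's relations, the Hermitian form $-i\langle\bar v,v\rangle$ is positive definite on $E_s$ and negative definite on $\ol{E}_s$.

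As a smooth manifold $\sJ$ is $(H_\BR/H_\BZ)\times T$. Let $\alpha$ be the differential of the first projection, a closed $1$-form with values in $H_\BR$. That projection is holomorphic modulo the holomorphic subbundle $E$. Hence $\alpha^{0,1}$ takes values in $E$, and its conjugate $\alpha^{1,0}$ takes values in $\ol E$. Choose a smooth frame $e_1,\dots,e_g$ of $E$ over $T$ with $\langle\bar e_k,e_l\rangle=i\delta_{kl}$, and write $\alpha^{1,0}=\sum_k\phi_k\,\bar e_k$. The canonical metric of $\theta$ has the classical curvature (the Betti form of $\sJ$; see for instance \cite[\S2]{DGH})
\begin{equation}\label{EqTheta}
c_1(\ol\theta)=\tfrac12\langle\alpha,\alpha\rangle=i\sum_k\phi_k\wedge\bar\phi_k .
\end{equation}

We keep the names $\alpha$ and $\phi_k$ for their pullbacks by $j$, and define
\[
\eta=\int_{\sC/T}\alpha\wedge\alpha\wedge\alpha .
\]
This is a closed real $1$-form on $T$ with values in $\ext^3H$. Integration along the fibers lowers the type by $(1,1)$, so
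\begin{equation}\label{EqEta}
\eta^{1,0}=3\sum_{k,l,r}\eta_{klr}\;\bar e_k\wedge\bar e_l\wedge e_r,\qquad\text{where }\ \eta_{klr}=\int_{\sC/T}\phi_k\wedge\phi_l\wedge\bar\phi_r .
\end{equation}

\begin{prop}\label{PropCurvature}
We have $c_1(\ol L)=6d^{-6}\sum_{k,l,r}i\,\eta_{klr}\wedge\bar\eta_{klr}$. In particular $c_1(\ol L)$ is semi-positive, and it is positive at $s$ if and only if $\eta^{1,0}\colon T_sT\to\ext^3H$ is injective.
\end{prop}

\begin{proof}
On $\sJ\times_T\sJ$ we have $m^*\alpha=p_1^*\alpha+p_2^*\alpha$. So \eqref{EqTheta} gives
\[
c_1(\ol Q)=-(\rho+\bar\rho),\qquad \rho=i\sum_kp_1^*\phi_k\wedge p_2^*\bar\phi_k .
\]
The fiber integrals of $\rho^3$ and $\bar\rho^3$ vanish, since that of a $(3,0)$-form on $\sC$ does. Reordering the factors, we find
\[
-\rho^2\wedge\bar\rho=i\sum_{k,l,r}p_1^*(\phi_k\wedge\phi_l\wedge\bar\phi_r)\wedge p_2^*(\bar\phi_k\wedge\bar\phi_l\wedge\phi_r).
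\]
Its fiber integral is the real form $\sum i\,\eta_{klr}\wedge\bar\eta_{klr}$, which is therefore also the fiber integral of $-\rho\wedge\bar\rho^2$. The formula now follows from (B). The last assertion follows from \eqref{EqEta}, because $\eta_{klr}=-\eta_{lkr}$.
\end{proof}

\section{From curvature to heights}\label{SecCriterion}

In this section only, $S$ is any smooth, geometrically connected, quasi-projective variety of dimension $n\ge1$ over a number field $K\subset\BC$. Our goal is the following criterion.

\begin{thm}\label{ThmCriterion}
Let $\ol L$ be an adelic line bundle on $S$ whose metric on $S(\BC)$ is smooth, with curvature semi-positive everywhere and positive at one point $x$. Then there are an ample line bundle $M$ on a projective compactification of $S$, a Zariski open dense subset $V\subseteq S$ and constants $\epsilon_0,c_0>0$ such that $h_{\ol L}\ge\epsilon_0h_M-c_0$ on $V(\Qbar)$.
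\end{thm}

\subsection{Preliminaries}
By definition \cite[\S2.5]{YZ}, $\ol L$ is a Cauchy sequence of Hermitian line bundles on projective arithmetic models. Take generic fibers and resolve singularities. We obtain smooth projective compactifications $X_\nu\to X_1$ of $S$ ($\nu\ge1$), an effective divisor $D$ on $X_1$ with support $X_1\setminus S$ and with a Green function $g_D$, extensions $L_\nu$ of $L$ to $X_\nu$ with continuous metrics $\|\cdot\|_\nu$, and rational numbers $\epsilon_\nu$ decreasing to $0$. Omitting pullbacks from the notation, the Cauchy condition gives:
\begin{enumerate}
\item[(a)] $L_1+\epsilon_1D-L_\nu$ is effective;
\item[(b)] the metric $\|\cdot\|$ of $\ol L$ satisfies $\bigl|\log(\|\cdot\|/\|\cdot\|_\nu)\bigr|\le\epsilon_\nu g_D$ on $S(\BC)$;
\item[(c)] $|h_{\ol L}-h_{L_\nu}|\le\epsilon_\nu h_D+O_\nu(1)$ on $S(\Qbar)$.
\end{enumerate}

We also use Nadel's theorem \cite[Thm.~5.11]{De12}. Let $X$ be a smooth projective complex variety, $A$ an ample line bundle, and $N$ an integral line bundle with a singular metric $e^{-\varphi}$ whose local weights $\varphi$ are plurisubharmonic (psh). Let $\mathfrak a$ be the coherent ideal of germs $f$ for which $|f|^2e^{-\varphi}$ is locally integrable. Then $H^1(X,(\omega_X+A+N)\otimes\mathfrak a)=0$.

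\subsection{Proof of Theorem~\ref{ThmCriterion}}
Put $N_\nu=L_\nu+\epsilon_\nu D$. Fix a very ample $M$ on $X_1$ such that $M-D$ and $M-L_1-2\epsilon_1D$ are ample. By (a), $M-N_\nu$ is $\BQ$-linearly equivalent to an effective divisor for every $\nu$. Below, $k$ is a large and sufficiently divisible integer, and error terms may depend on $\nu$.

\smallskip
\emph{Step 1: the metric extends to $N_\nu$.} Let $\sigma$ be a local frame of $L_\nu$ and $f$ a local equation of $D$. In the frame $\sigma f^{-\epsilon_\nu}$ of $N_\nu$, the metric of $\ol L$ has the weight
\[
\varphi=-\log\|\sigma\|^2+\epsilon_\nu\log|f|^2\le-\log\|\sigma\|_\nu^2+2\epsilon_\nu(g_D+\log|f|),
\]
where we used (b). Thus $\varphi$ is psh on $S(\BC)$ and locally bounded above on $X_\nu(\BC)$. So it extends to a psh weight across the boundary.

\smallskip
\emph{Step 2: $N_\nu$ has many sections, uniformly in $\nu$.} Take a coordinate ball in $S(\BC)$, with coordinates $z$ centered at $x$, on which $c_1(\ol L)>0$. Let $\chi$ be a smooth function with compact support in the ball, equal to $1$ near $x$. For small $\delta>0$ the weights $\varphi+\delta\chi\log|z|^2$ are still psh. The choice of $\delta$ involves only the curvature on the ball, so \emph{$\delta$ is independent of $\nu$}.

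Apply Nadel's theorem to $kN_\nu$, with $k$ times these weights and any fixed ample $A$ on $X_\nu$. Near $x$ the ideal $\mathfrak a$ is $\mathfrak m_x^{\lfloor k\delta\rfloor-n+1}$. So $x$ is an isolated point of its zero scheme, of length $\binom{\lfloor k\delta\rfloor}{n}$, and the vanishing of $H^1$ gives $h^0(\omega_{X_\nu}+A+kN_\nu)\ge\binom{\lfloor k\delta\rfloor}{n}$. A fixed twist changes $h^0$ by $O(k^{n-1})$. Hence
\[
h^0(kN_\nu)\ge\delta^nk^n/n!-O(k^{n-1}).
\]

\smallskip
\emph{Step 3: subtracting an ample class.} Fix a rational $t>0$ with $nt\,(M^n)<\delta^n$, and then fix $\nu$ with $2\epsilon_\nu<t$. Let $Y\subset X_\nu$ be a general member of the base-point-free system $|M|$. As $M-N_\nu$ is effective and $Y$ is general, for all $r\ge0$ we have
\[
h^0(Y,kN_\nu-rM)\le h^0(Y,kM)=(M^n)\,k^{n-1}/(n-1)!+O(k^{n-2}).
\]
Using the restriction sequence for $Y$ with $r=0,\dots,kt-1$, we get
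\[
h^0\bigl(k(N_\nu-tM)\bigr)\ge\bigl(\delta^n-nt\,(M^n)\bigr)k^n/n!-O(k^{n-1}).
\]
So a multiple of $N_\nu-tM$ has a non-zero section over $\BC$, and hence over $K$. Let $V\subseteq S$ be the complement of its zero locus. On $V(\Qbar)$ we have $h_{N_\nu}\ge th_M-O(1)$. Since $h_D\le h_M+O(1)$, property (c) yields
\[
h_{\ol L}\ge h_{N_\nu}-2\epsilon_\nu h_D-O(1)\ge(t-2\epsilon_\nu)h_M-O(1)
\]
on $V(\Qbar)$. \qed

\section{Positivity of the curvature at one point}\label{SecRank}

We return to the notation of \S\ref{SubCurvature} and prove the following.

\begin{thm}\label{ThmRank}
There is a point $s\in T$ at which $\eta^{1,0}\colon T_sT\to\ext^3H$ is injective.
\end{thm}

Let $\Omega\in\ext^2H$ be dual to the intersection form, and let $\ext^3_0H$ be the kernel of the contraction $\ext^3H\to H$. Then
\begin{equation}\label{EqDecomposition}
\ext^3H=\ext^3_0H\oplus(\Omega\wedge H),
\end{equation}
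and the summands are non-isomorphic irreducible representations of $\Sp(H)$ \cite[Thm.~17.5]{FH}.

\subsection{Monodromy}
As $T$ is simply connected, $\eta$ is the differential of a smooth map $b\colon T\to\ext^3H_\BR$. The mapping class group acts on $T$, $\sC$, $\sJ$ and $H$, and $j$, $\alpha$ and $\eta$ are equivariant. The Torelli group $\CI$ is the subgroup acting trivially on $H$. Thus there is a homomorphism $\tau\colon\CI\to\ext^3H$ such that
\begin{equation}\label{EqMonodromy}
E_{\gamma s}=E_s,\qquad b(\gamma s)=b(s)+\tau(\gamma)\qquad(\gamma\in\CI,\ s\in T).
\end{equation}
The next lemma is due to Johnson \cite{Jo80}. We include the computation.

\begin{lemma}\label{LemJohnson}
The complex span of $\tau(\CI)$ contains $\ext^3_0H$.
\end{lemma}

\begin{proof}
By equivariance the span is stable under $\Sp(H_\BZ)$, and hence under its Zariski closure $\Sp(H)$. In view of \eqref{EqDecomposition}, it suffices to find $\gamma\in\CI$ with $\tau(\gamma)\notin\Omega\wedge H$.

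Since $g\ge3$, there are disjoint non-separating simple closed curves $c,c'$ which together cut $\Sigma$ into two pieces $\Sigma_1,\Sigma_2$ of positive genus. Let $\gamma\in\CI$ be the Dehn twist along $c$ composed with the inverse twist along $c'$. For $k=1,2$ take two simple closed curves in $\Sigma_k$ crossing once, at a point $q_k$. Let $x_k,y_k\in H^1(\Sigma)$ be their Poincar\'e duals, with $\int_\Sigma x_k\cup y_k=1$. Let $z$ be dual to a curve which misses these four curves and crosses each of $c,c'$ once. Then $x_k\cup z=y_k\cup z=0$, so the linear form
\[
\ell=(x_1\wedge y_1-x_2\wedge y_2)\wedge z
\]
on $\ext^3H$ vanishes on $\Omega\wedge H$.

Up to sign, $\tau(\gamma)$ is the integral of $\alpha\wedge\alpha\wedge\alpha$ over the mapping torus $R$ of $\gamma$. For $x\in H^1(\Sigma)$, the closed form $d^{-1}x(\alpha)$ defines a class $\tilde x\in H^1(R)$ which restricts to $x$ on the fiber. So $\ell(\tau(\gamma))$ is a non-zero multiple of $I_1-I_2$, where $I_k=\int_R\tilde x_k\cup\tilde y_k\cup\tilde z$.

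Two extensions of a class from $\Sigma$ to $R$ differ by a multiple of the class dual to the fiber. Since $x_k\cup z=y_k\cup z=0$, the number $I_k$ does not depend on how $x_k$ and $y_k$ are extended. We extend them by the duals of the tori swept out by the corresponding curves, which $\gamma$ fixes pointwise. Then $I_k$ is the value of $\tilde z$ on the circle $\{q_k\}\times S^1$. Sweeping out an arc from $q_1$ to $q_2$ which crosses $c$ once and misses $c'$, we see that the two circles differ in homology by $\pm c$. Hence $I_1-I_2=\pm z(c)\ne0$.
\end{proof}

\subsection{A trivector}
For $s\in T$ put $F_s=E_s\wedge E_s\wedge H\subset\ext^3H$. For \emph{any two} points $s,t\in T$ we have $H=E_s\oplus\ol E_t$, because a single Hermitian form is positive on the first summand and negative on the second. Therefore
\[
\ext^3H=F_s\oplus\ol F_t .
\]
Let $\Pi(s,t)$ be the projection onto $F_s$ along $\ol F_t$. It is holomorphic in $s$ and antiholomorphic in $t$.

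Fix a point $o\in T$ with $C_o$ non-hyperelliptic. For $u\in T_oT$, let $\partial_u\Pi$ denote the derivative of $s\mapsto\Pi(s,o)$ at $o$ in the direction $u$.

\begin{lemma}\label{LemTrivector}
There is $w\in\ext^3_0H$ such that the map $u\mapsto(\partial_u\Pi)w$ is injective.
\end{lemma}

\begin{proof}
Let $(e_k)_{k\in\BZ/g\BZ}$ be a basis of $E_o$, and let $(f_k)$ be the basis of $\ol E_o$ with $\langle e_k,f_l\rangle=\delta_{kl}$. Put
\[
w=\sum_{k\in\BZ/g\BZ}e_k\wedge e_{k+1}\wedge f_{k+2}.
\]
As $g\ge3$, the three factors of each term are pairwise orthogonal. So $w\in\ext^3_0H$.

The space $E_s$ is the graph of a linear map $Z(s)\colon E_o\to\ol E_o$, with $Z(o)=0$. Its matrix is symmetric because $E_s$ is Lagrangian. Put $a=\partial_uZ$. Then $u\mapsto a$ is the differential of the period map at $o$, which is injective by Max Noether's theorem. So it suffices to show that $(\partial_u\Pi)w=0$ implies $a=0$.

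The vector $w(s)=\sum_k(e_k+Z(s)e_k)\wedge(e_{k+1}+Z(s)e_{k+1})\wedge f_{k+2}$ lies in $F_s$, and $\partial_uw(s)$ at $s=o$ lies in $\ol F_o$. Differentiating $\Pi(s,o)w(s)=w(s)$ therefore gives
\[
(\partial_u\Pi)w=\partial_uw(s)\big|_{s=o}=\sum_ke_k\wedge\bigl(ae_{k+1}\wedge f_{k+2}-ae_{k-1}\wedge f_{k+1}\bigr).
\]
If this vanishes, then
\begin{equation}\label{EqLinear}
ae_{k+1}\wedge f_{k+2}=ae_{k-1}\wedge f_{k+1}\qquad\text{for all }k.
\end{equation}
Wedging with $f_{k+1}$ shows that $ae_l\in\BC f_l+\BC f_{l+1}$ for all $l$. In particular $ae_{l+1}$ has no $f_l$-component, as $g\ge3$. By symmetry $ae_l$ has no $f_{l+1}$-component, so $ae_l=a_lf_l$ with $a_l\in\BC$. Now \eqref{EqLinear} reads
\[
a_{k+1}\,f_{k+1}\wedge f_{k+2}=a_{k-1}\,f_{k-1}\wedge f_{k+1}.
\]
If $g>3$ the two bivectors are independent, so $a=0$. If $g=3$ we get $a_1=-a_2=a_3=-a_1$, and again $a=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{ThmRank}}
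By \eqref{EqEta}, the form $\partial b=\eta^{1,0}$ takes values in $\ol F$, and so $\bar\partial b$ takes values in $F$. Following the idea of \cite{ACZ}, we separate the variables by setting
\[
B(s,t)=b(s)+\Pi(s,t)\bigl(b(t)-b(s)\bigr).
\]
We have
\[
\bar\partial_sB=(1-\Pi(s,t))\,\bar\partial b(s)=0,\qquad \partial_tB=\Pi(s,t)\,\partial b(t)=0 .
\]
So $B$ is holomorphic in $s$ and antiholomorphic in $t$. On the diagonal,
\[
\partial_sB(s,t)|_{t=s}=(1-\Pi(s,s))\,\partial b(s)=\partial b(s).
\]

Suppose that $\partial b$ is nowhere injective. Let $s$ range over a coordinate ball around $o$, and $t$ over all of $T$. The maximal minors of $\partial_sB(s,t)$ are holomorphic in $(s,\bar t)$ and vanish for $t=s$. By the identity theorem they vanish identically.

Now take $s=o$ and $t=\gamma o$ with $\gamma\in\CI$. By \eqref{EqMonodromy} we have $B(s,\gamma o)=B(s,o)+\Pi(s,o)\tau(\gamma)$. Hence the linear map
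\begin{equation}\label{EqPencil}
T_oT\longrightarrow\ext^3H,\qquad u\longmapsto\partial_ub+(\partial_u\Pi)v
\end{equation}
fails to be injective for every $v\in\tau(\CI)$. This is a Zariski closed condition on $v$, and an additive subgroup is Zariski dense in its complex span. So by Lemma~\ref{LemJohnson} the map \eqref{EqPencil} fails to be injective for every $v\in\ext^3_0H$. But by Lemma~\ref{LemTrivector} it is injective for $v=\lambda w$ with $|\lambda|$ large. This contradiction proves the theorem. \qed

\section{Proof of the main theorem}\label{SecProof}

\subsection{The height of the Ceresa cycle}
The following comparison is stated in \cite[Thm.~1.5.6]{Zh10} for $e=\xi$. We check that Zhang's argument applies to every $e$; a more general formula is proved in \cite{Gu26}.

\begin{lemma}\label{LemCeresa}
For every $(C,e)$ we have $\BB{\Ce,\Ce}=\frac23\BB{\GS,\GS}$.
\end{lemma}

\begin{proof}
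For a $1$-cycle $Z$ on $J$, let $Z_1$ be its component in Beauville's decomposition \cite{Be86} on which $[r]_*$ acts by $r^3$. Put $X=i_e(C)$ and $Y=\CF(X)$. Then $[r]^*Y=r^3Y$. So $Y$ is homologically trivial, and the projection formula for the height pairing gives $\BB{Z,Y}=\BB{Z_1,Y}$ for homologically trivial $Z$. Moreover $\Ce_1=2X_1$ and $\CF(\Ce)=2Y$.

Let $f\colon C^3\to J$ be the sum of three copies of $i_e$, and let $\zeta=i_{e*}e$. In terms of the Pontryagin product,
\[
f_*\GS=[3]_*X-3\,\zeta*[2]_*X+3\,\zeta*\zeta*X.
\]
The $0$-cycle $\zeta$ has degree $1$ and sum $0$, so $\zeta-[0]$ has only Beauville components of degree at least $2$. Thus $(f_*\GS)_1=(27-24+3)X_1=6X_1$, and
\[
\BB{\Ce,\CF(\Ce)}=4\BB{X_1,Y}=\tfrac23\BB{f_*\GS,Y}=\tfrac23\BB{\GS,f^*Y}.
\]

On $C\times C^3$, with factors numbered $0,1,2,3$, we have
\[
(i_e\times f)^*P=\sum_{k=1}^3(\Delta_{0k}-e_0-e_k).
\]
Cube this and push it forward to $C^3$. The result is that $f^*Y-\GS$ is a sum of pullbacks of $0$-cycles under the three projections $p_{kl}\colon C^3\to C^2$. These $0$-cycles have degree zero, because $f^*Y-\GS$ is homologically trivial. Their pullbacks pair to zero with $\GS$, because $p_{kl*}\GS=0$. So $\BB{\GS,f^*Y}=\BB{\GS,\GS}$.
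\end{proof}

\subsection{Proof of Theorem~\ref{ThmMain}}
Let $S$ and $\ol L$ be as in \S\ref{SecBundle}. By Proposition~\ref{PropCurvature} and Theorem~\ref{ThmRank}, the hypotheses of Theorem~\ref{ThmCriterion} hold. Let $M,V,\epsilon_0,c_0$ be as given there, with $h_M$ normalized to be non-negative. Let $s\in V(\Qbar)$, and take any $\xi$ and $e$ on $C_s$. By \eqref{EqZhang2}, \eqref{EqHeight} and Lemma~\ref{LemCeresa}, the heights of both $\GS(C_s,e)$ and $\Ce(C_s,e)$ are at least
\[
\tfrac23\bigl(\epsilon_0h_M(s)+6(g-1)h_\NT(e-\xi)\bigr)-c_0 .
\]
Faltings's comparison of $h_\Fal$ with a projective height on the moduli space of abelian varieties \cite[\S3]{Fa83}, together with the functoriality of Weil heights, gives $h_\Fal(C_s)\le c'(h_M(s)+1)$ on $S(\Qbar)$ for some $c'>0$. Hence the two inequalities of Theorem~\ref{ThmMain} hold, with suitable $\epsilon$ and $c$, for all curves $C_s$ with $s\in V(\Qbar)$.

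The image of $V$ in the coarse moduli space of curves of genus $g$ over $\Qbar$ contains a Zariski open dense subset. The intersection of the finitely many Galois conjugates of that subset is open, dense and defined over $\BQ$. Let $U$ be its preimage in $\sM_g$, which is dense because $\sM_g$ is \'etale over the moduli stack of curves. For every $(C,\xi)\in U(\Qbar)$ we have $C\simeq C_s$ for some $s\in V(\Qbar)$. This completes the proof. \qed

\end{document}
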